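\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumitem,hyperref}

\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\wsto}{\overset{*}{\rightharpoonup}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Interacting phase fields]{A short proof of compactness and lower bound for interacting phase fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

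\begin{abstract}
We consider the diffuse line tension energy for two-phase membranes given by the product of the Modica--Mortola integrands of two phase fields. We give a short proof of the compactness theorem and the lower bound of Lledos, Marziani and Olbermann for this energy. The proof applies compactness in $BV_\loc(\R^n)$ to a primitive along lines, which an explicit identity shows to be integer-valued in the limit. It needs no slicing, no blow-up argument and no compactness theorem for currents. We also show that the original compactness statement requires a condition on the set where the first field leaves $[-1,1]$, and that this condition is necessary and sufficient.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Modica and Mortola \cite{MM77,Mod87}, it has been standard to approximate the area of a hypersurface in $\R^n$ by the energy
\begin{equation}\label{eq:M}
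M_\eps(u)=\int_{\R^n}e_\eps(u)\dd x\,,\qquad e_\eps(u):=\frac\eps2|\nabla u|^2+\frac{W(u)}\eps\,,
\end{equation}
where $W\ge0$ vanishes only at $\pm1$. As $\eps\to0$, these functionals $\Gamma$-converge to $\sigma$ times the perimeter of $\{u=1\}$, with $\sigma=\int_{-1}^1\sqrt{2W}$.

In models of biomembranes such as that of J\"ulicher and Lipowsky \cite{JL96}, the hypersurface is itself divided into two phases, and the interface between them carries a line tension. Such models are analyzed in \cite{CMV13,Hel15} under rotational symmetry, and in \cite{BLS20} by means of varifolds. Olbermann and R\"oger \cite{OR23} replaced the line tension by a Modica--Mortola energy on a varying sharp surface. They proved compactness and a lower bound using the $BV$ functions over currents of \cite{ADS96}.

Lledos, Marziani and Olbermann \cite{LMO24} made the surface diffuse as well. They describe the membrane by a field $u$, its phases by a second field $v$, and the line tension by
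\begin{equation}\label{eq:I}
I_\eps(u,v)=\int_{\R^n}e_\eps(u)\,e_\eps(v)\dd x\,.
\end{equation}
Their main theorem \cite[Theorem 3.1]{LMO24} concerns sequences with bounded $I_\eps$ for which $u_\eps\to2\chi_E-1$ strictly in $BV_\loc$. It states that a subsequence of $v_\eps$ converges to a function $v$ with values $\pm1$ on the boundary of $E$, and that $\liminf I_\eps\ge\sigma^2\Ha^{n-2}(J_v)$. Their proof slices along the level sets of $u_\eps$, rearranges the slices so that their energies stay bounded, applies \cite{OR23} on each slice, and shows by blow-up that all slices have the same limit. Through \cite{OR23} and \cite{ADS96}, it depends on the Federer--Fleming compactness theorem.

\medskip

In this article we give a proof that uses none of these tools. We replace $u_\eps,v_\eps$ by smooth functions $U,V$ with values in $[0,1]$. The vector fields $V\nabla U$ converge weakly to $w\,D\chi_E$ for some density $0\le w\le1$, and the difficulty is to show that $w$ takes only the values $0$ and $1$. For this we consider the primitive
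\[
F(x',x_n)=\int_{-\infty}^{x_n}V\,\partial_nU\,(x',s)\dd s\,.
\]
The energy controls the curl $\nabla V\wedge\nabla U$ of $V\nabla U$, so $F$ is bounded in $BV_\loc(\R^n)$. The energy also keeps the curve $s\mapsto(U,V)(x',s)$ near the boundary of the unit square. Hence $F$ essentially counts, with sign, the passages of this curve along the side $\{V=1\}$. The identity \eqref{eq:dZ} makes this precise and shows that the limit of $F$ is integer-valued. Since $w$ is the jump of this limit across the membrane, $w$ is an integer. The lower bound then follows from one integration by parts.

The reduction of closed integer rectifiable currents of codimension one to integer-valued $BV$ functions is classical, see \cite[\S27]{Sim83}. The recent work closest in method is that of Del Nin \cite{DN26}, who derives the boundary rectifiability and compactness theorems for integral currents from the theory of such functions by means of projections. The primitive $F$ is the one from the Poincar\'e lemma, and the use of circle-valued maps to encode integrality is familiar from the theory of Jacobians, see \cite{ABO03}. Here we apply these devices directly to the phase fields.

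\medskip

The compactness statement of \cite{LMO24} needs one correction. It is formulated for the measures $\sqrt{2W(u_\eps)}|\nabla u_\eps|\Ln$, and these may concentrate on the set $\{|u_\eps|>1\}$, in which case the statement fails. We prove it in full generality for the restrictions of these measures to $\{|u_\eps|\le1\}$, and in its original form exactly when the remaining mass tends to zero. The lower bound is proved under the original hypotheses.

\medskip

The paper is organized as follows. Section \ref{sec:prelim} fixes notation and lists the standard results we use. Section \ref{sec:main} contains the main result, Theorem \ref{thm:main}, and its proof. In Section \ref{sec:Willmore} we deduce the lower bound of \cite{LMO24} for the two-phase Willmore functional. Appendix \ref{app} gives an example of the concentration just mentioned.

\section{Notation and preliminary results}\label{sec:prelim}

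\subsection{Notation}
Throughout, $n\ge2$. We write $\Ln$ and $\Ha^k$ for the Lebesgue and Hausdorff measures, $\chi_A$ for the characteristic function of $A$, and $\wsto$ for convergence of measures against $C^0_c$ functions. Integrals without a domain are over $\R^n$, and $\ii$ is the imaginary unit.

\subsection{Functions of bounded variation}
We say that $f_k\to f$ \emph{strictly} if $f_k\to f$ in $L^1_\loc(\R^n)$ and $|Df_k|(\R^n)\to|Df|(\R^n)<\infty$. In this case $Df_k\wsto Df$ and $|Df_k|\wsto|Df|$, see \cite[Propositions 3.13 and 1.80]{AFP00}.

Let $u=2\chi_E-1$, where $E$ has finite perimeter. Its jump set $J_u$ is countably $\Ha^{n-1}$-rectifiable, and with the unit normal $\nu_u$ we have
\[
D\chi_E=\nu_u\,\mu\,,\qquad \mu:=\Ha^{n-1}\res J_u\,.
\]
We use the lower semicontinuity of the total variation, the compact embedding of $BV_\loc$ into $L^1_\loc$, and the following trace theorem.

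\begin{theorem}[{\cite[Theorem 3.77]{AFP00}}]\label{thm:trace}
Let $F\in BV_\loc(\R^n)$, and let $\Gamma$ be a countably $\Ha^{n-1}$-rectifiable set with unit normal $\nu$. For $\Ha^{n-1}$-a.e.\ $x\in\Gamma$ there are numbers $F^\pm(x)$ such that the mean of $|F-F^\pm(x)|$ over $\{y\in B_r(x):\pm(y-x)\cdot\nu(x)>0\}$ tends to $0$ as $r\to0$. Moreover,
\[
DF\res\Gamma=(F^+-F^-)\,\nu\,\Ha^{n-1}\res\Gamma\,.
\]
\end{theorem}

In particular, if $F$ is integer-valued, then so are $F^\pm$.

\subsection{Currents and $BV$ functions on currents}
Currents are needed only to define the limit functional. We write $\llbracket A,\tau,\theta\rrbracket$ for the current of integration over a rectifiable set $A$ with orientation $\tau$ and multiplicity $\theta$, and $\mathbf M$ for the mass. For $u$ as above and a Borel function $v\colon J_u\to\{-1,1\}$, set
\[
S:=\llbracket J_u,\star\nu_u,1\rrbracket\,,\qquad S_v:=\llbracket\{v=1\},\star\nu_u,1\rrbracket\,.
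\]
By definition \cite{ADS96}, $v\in BV(S)$ if the generalized graph of $v$ has finite mass. As $\mathbf M(S)<\infty$, this means that the current between the graph and the zero level, which is $S_v\times\llbracket0,1\rrbracket-(S-S_v)\times\llbracket-1,0\rrbracket$ up to sign, has a boundary of finite mass. Since $\partial S=0$, this boundary is the sum of $\partial S_v\times\llbracket-1,1\rrbracket$ and of horizontal pieces of total mass $2\mathbf M(S)$. Therefore
\begin{equation}\label{eq:BVS}
v\in BV(S;\{-1,1\})\quad\Longleftrightarrow\quad\mathbf M(\partial S_v)<\infty\,.
\end{equation}
If the boundary of an integer rectifiable current has finite mass, then it is integer rectifiable \cite[Theorem 30.3]{Sim83}. So for $v\in BV(S;\{-1,1\})$ we have $\partial S_v=\llbracket J_v,\tau,\theta\rrbracket$ with an integer multiplicity $\theta\ge1$. This defines the jump set $J_v$ up to $\Ha^{n-2}$-null sets, and
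\begin{equation}\label{eq:Jv}
\Ha^{n-2}(J_v)\le\mathbf M(\partial S_v)\,.
\end{equation}
In \cite{LMO24,OR23} the set $J_v$ is written as $\operatorname{supp}\partial S_v$. As in \cite[Proposition 2]{OR23}, this has to be read as the rectifiable set carrying the current, because the closed support may be much larger.

\subsection{Measure-function pairs}
We use the following notion from \cite{Hut86,Mos01}.

\begin{definition}\label{def:mfp}
Let $\rho_k,\rho$ be finite measures on $\R^n$, let $f_k\in L^1_{\rho_k,\loc}$, $f\in L^1_{\rho,\loc}$, and let $q\in[1,\infty)$. We write $(\rho_k,f_k)\to(\rho,f)$ in $L^q$ if
\begin{equation}\label{eq:mfp1}
\int\varphi(x,f_k)\dd\rho_k\to\int\varphi(x,f)\dd\rho\qquad\text{for all }\varphi\in C^0_c(\R^n\times\R)
\end{equation}
and if, with $A_{k,j}:=\{x:|x|\ge j\text{ or }|f_k(x)|\ge j\}$,
\begin{equation}\label{eq:mfp2}
\lim_{j\to\infty}\ \sup_k\int_{A_{k,j}}|f_k|^q\dd\rho_k=0\,.
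\end{equation}
\end{definition}

\section{Setting of the problem and main result}\label{sec:main}

Let $W\colon\R\to[0,\infty)$ be continuous, and assume that for some $c,T>0$ and $p>1$
\begin{equation}\label{eq:W}
W^{-1}(0)=\{-1,1\}\,,\qquad c|t|^p\le W(t)\le c^{-1}|t|^p\quad\text{for }|t|\ge T\,.
\end{equation}
We set
\[
\phi(t):=\int_{-1}^t\sqrt{2W(s)}\dd s\,,\qquad\sigma:=\phi(1)\,,\qquad\psi:=\min\{\max\{\phi/\sigma,0\},1\}\,.
\]
Then $\psi\in C^1(\R;[0,1])$, $\psi(-1)=0$, $\psi(1)=1$ and $\sigma\psi'=\sqrt{2W}\chi_{[-1,1]}$. To $u_\eps\in W^{1,2}_\loc(\R^n)$ we associate three measures, which are ordered by Young's inequality:
\begin{equation}\label{eq:measures}
\lambda^0_\eps:=\sigma|\nabla(\psi\circ u_\eps)|\Ln\ \le\ \lambda_\eps:=|\nabla(\phi\circ u_\eps)|\Ln\ \le\ \mu_\eps:=e_\eps(u_\eps)\Ln\,.
\end{equation}
Note that $\lambda^0_\eps=\lambda_\eps\res\{|u_\eps|\le1\}$.

If $\mu_\eps$ is finite, $\hat H^{1,2}_{\mu_\eps}$ denotes the completion of $C^\infty_c(\R^n)$ in the norm $\|v\|_{L^2_{\mu_\eps}}+\|\nabla v\|_{L^2_{\mu_\eps}}$. As in \cite{LMO24}, $I_\eps(u_\eps,v_\eps)$ is given by \eqref{eq:I} if $u_\eps\in W^{1,2}_\loc(\R^n)$, $\mu_\eps$ is finite and $v_\eps\in\hat H^{1,2}_{\mu_\eps}$. Otherwise it is $+\infty$.

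\begin{theorem}[Compactness and lower bound for $I_\eps$]\label{thm:main}
Let $(u_\eps,v_\eps)$, $\eps\to0$, be a sequence such that $u_\eps\to u=2\chi_E-1$ strictly.
\begin{enumerate}[label=$(\arabic*)$]
\item Compactness. If $\sup I_\eps(u_\eps,v_\eps)<\infty$, then there are $v\in BV(S;\{-1,1\})$ and a subsequence such that, for every $q\in[1,p]$,
\begin{equation}\label{eq:conv0}
(\lambda^0_\eps,v_\eps)\to(\sigma\Ha^{n-1}\res J_u,v)\quad\text{in }L^q\,.
\end{equation}
Along this subsequence, and for each such $q$, the convergence
\begin{equation}\label{eq:conv}
\big(|\nabla(\phi\circ u_\eps)|\Ln,v_\eps\big)\to(\sigma\Ha^{n-1}\res J_u,v)\quad\text{in }L^q
\end{equation}
holds if and only if
\begin{equation}\label{eq:over}
\int_{\{|u_\eps|>1\}}|\nabla(\phi\circ u_\eps)|\dd x\to0\,.
\end{equation}
\item Lower bound. If \eqref{eq:conv0} or \eqref{eq:conv} holds for some $v\in BV(S;\{-1,1\})$ and some $q\ge1$, then
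\[
\liminf_{\eps\to0}I_\eps(u_\eps,v_\eps)\ge\sigma^2\mathbf M(\partial S_v)\ge\sigma^2\Ha^{n-2}(J_v)\,.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite[Theorem 3.1]{LMO24}, the convergence \eqref{eq:conv} is asserted for $q<p$ without condition \eqref{eq:over}. That condition is used tacitly in Step 4 of the proof of \cite[Proposition 3.7]{LMO24}, where the levels of $\phi\circ u_\eps$ outside $(0,\sigma)$ are discarded. By Appendix \ref{app}, it does not follow from the other hypotheses. It holds if the $u_\eps$ are uniformly bounded, because strict convergence and lower semicontinuity for the truncations give $\int_{\{|u_\eps|>1\}}|\nabla u_\eps|\dd x\to0$. By Lemma \ref{lem:smooth}, it also holds if $\phi\circ u_\eps\to\phi\circ u$ strictly or if $M_\eps(u_\eps)\to\sigma\Ha^{n-1}(J_u)$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We combine the two propositions below. For (1), take the subsequence and the function $v$ from Proposition \ref{prop:comp}. By Proposition \ref{prop:lower} and \eqref{eq:BVS}, $v\in BV(S;\{-1,1\})$. By Lemma \ref{lem:smooth}, $\lambda^0_\eps(\R^n)\to\sigma\mu(\R^n)$, so Proposition \ref{prop:comp}(ii) gives \eqref{eq:conv0}. The integral in \eqref{eq:over} equals $\lambda_\eps(\R^n)-\lambda^0_\eps(\R^n)$, so parts (ii) and (iii) of that proposition give the equivalence.

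For (2), we may assume that the lower limit is finite, and pass to a sequence of finite energy along which it is a limit. By Proposition \ref{prop:comp}(iii), the given $v$ is the function constructed there. Proposition \ref{prop:lower} and \eqref{eq:Jv} conclude the proof.
\end{proof}

\subsection{Proof of compactness and lower bound}
Fix $\eps_k\to0$, and write $u_k,v_k,e_k,\mu_k,\lambda^0_k$ for the corresponding objects. In this subsection we assume that
\[
u_k\to u=2\chi_E-1\ \text{ strictly}\,,\qquad I_k:=I_{\eps_k}(u_k,v_k)\le\Lambda<\infty\,.
\]
The first lemma replaces $u_k,v_k$ by smooth functions with values in $[0,1]$ and records what the energy bound says about them.

\begin{lemma}[Smooth phases]\label{lem:smooth}
We have $\psi(u_k)\to\chi_E$ strictly. Moreover, there are $U_k\in C^\infty(\R^n;[0,1])$ and $V_k\in C^1_c(\R^n;[0,1])$ such that $U_k\to\chi_E$ in $L^1_\loc$ and
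\begin{gather}
\int|\nabla U_k-\nabla\psi(u_k)|\dd x+\int|V_k-\psi(v_k)|\dd\lambda^0_k\to0\,,\label{eq:a}\\
\sigma^2\int|\nabla U_k|\,|\nabla V_k|\dd x\le I_k+o(1)\,,\label{eq:b}\\
\int\Big(U_k(1-U_k)|\nabla V_k|+V_k(1-V_k)|\nabla U_k|\Big)\dd x\to0\,.\label{eq:c}
\end{gather}
In particular, $U_k\to\chi_E$ strictly.
\end{lemma}

\begin{proof}
\textbf{Step 1: Strict convergence.} Let $L:=\max\psi'$ and $h(t):=Lt-\psi(t)$. Both $\psi$ and $h$ are nondecreasing and Lipschitz, so
\[
|\nabla\psi(u_k)|+|\nabla h(u_k)|=L|\nabla u_k|\,,\qquad|D\psi(u)|+|Dh(u)|=L|Du|\,.
\]
The two total variations on the left are lower semicontinuous, and their sum converges. Hence each of them converges. Finally, $\psi(u)=\chi_E$.

\smallskip\noindent
\textbf{Step 2: Flattening near the wells.} Choose $\delta_k\to0$ in $(0,\frac12)$ so slowly that
\[
\eta_k:=\frac{\eps_k}{\min_{|t|\le1-\delta_k}W(t)}\to0\,.
\]
Let $\zeta_k\colon\R\to[0,1]$ be continuous, equal to $1$ for $|t|\le1-2\delta_k$ and to $0$ for $|t|\ge1-\delta_k$. Set $\psi_k(t):=c_k\int_{-\infty}^t\zeta_k\psi'\dd s$, where $c_k\to1$ is chosen so that $\psi_k(1)=1$. Then $\psi_k\to\psi$ and $\psi_k'\to\psi'$ uniformly, and
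\[
0\le\sigma\psi_k'\le c_k\sqrt{2W}\,,\qquad\psi_k(1-\psi_k)\le\chi_{\{|t|\le1-\delta_k\}}\le\eta_kW/\eps_k\,.
\]
For $f=u_k$ and for $f=v_k$, with $\nabla\psi_k(f):=\psi_k'(f)\nabla f$, it follows that
\begin{equation}\label{eq:point}
\sigma|\nabla\psi_k(f)|\le c_k\,e_k(f)\,,\qquad\psi_k(f)\big(1-\psi_k(f)\big)\le\eta_k\,e_k(f)\,.
\end{equation}
Take first $U_k=\psi_k(u_k)$ and $V_k=\psi_k(v_k)$. By \eqref{eq:point}, the left-hand side of \eqref{eq:b} is at most $c_k^2I_k$, and the integral in \eqref{eq:c} is at most $2c_k\eta_k\Lambda/\sigma$. The convergence $U_k\to\chi_E$ and \eqref{eq:a} follow from the uniform convergence of $\psi_k$ and $\psi_k'$, since $\int|\nabla u_k|\dd x$ and $\lambda^0_k(\R^n)$ stay bounded.

\smallskip\noindent
\textbf{Step 3: Smoothing.} Fix $k$. Let $v^j\in C^\infty_c(\R^n)$ converge to $v_k$ in $\hat H^{1,2}_{\mu_k}$, and let $\zeta\in C^\infty_c(\R^n;[0,1])$ satisfy $\zeta(0)=1$. Since $\mu_k$ is finite and $\psi_k,\psi_k'$ are bounded and continuous, the functions $\zeta(\cdot/j)\psi_k(v^j)\in C^1_c(\R^n;[0,1])$ and their gradients converge in $L^1_{\mu_k}$ to $V_k$ and $\nabla V_k$. By \eqref{eq:point} and \eqref{eq:measures}, the measures $|\nabla U_k|\Ln$, $U_k(1-U_k)\Ln$ and $\lambda^0_k$ are bounded by multiples of $\mu_k$. So we may replace $V_k$ by one of these functions while changing the integrals in \eqref{eq:a}--\eqref{eq:c} by at most $1/k$.

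Now $V_k$ and $\nabla V_k$ are bounded, and $\nabla U_k\in L^1(\R^n)$. Mollifying $U_k$ at a small scale therefore changes $U_k$ in $W^{1,1}(\R^n)$, as well as these integrals, by at most $1/k$.
\end{proof}

The next lemma is the main step.

\begin{lemma}[Integrality]\label{lem:int}
Let $U_k,V_k$ be as in Lemma \ref{lem:smooth}, and suppose that $V_k\nabla U_k\,\Ln\wsto w\,D\chi_E$ for a bounded Borel function $w$. Then $w\in\Z$ $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
Write $x=(x',x_n)$ and $\Omega_R:=\R^{n-1}\times(-R,R)$, and define
\[
F_k(x):=\int_{-\infty}^{x_n}V_k\,\partial_nU_k\,(x',s)\dd s\,.
\]

\noindent\textbf{Step 1: The $F_k$ are compact.} Differentiating and integrating by parts in $s$, we find
\[
\nabla F_k=V_k\nabla U_k+\int_{-\infty}^{x_n}\big(\partial_nU_k\nabla V_k-\partial_nV_k\nabla U_k\big)(x',s)\dd s\,.
\]
Hence
\[
\int_{\Omega_R}\big(|F_k|+|\nabla F_k|\big)\dd x\le(2R+1)\int|\nabla U_k|\dd x+4R\int|\nabla U_k||\nabla V_k|\dd x\,,
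\]
which is bounded in $k$ by Lemma \ref{lem:smooth}. Along a subsequence, $F_k\to F\in BV_\loc(\R^n)$ and $U_k\to\chi_E$ in $L^1_\loc$ and almost everywhere. Since $\partial_nF_k=V_k\partial_nU_k$, we have
\begin{equation}\label{eq:DnF}
D_nF=w\,(\nu_u\cdot e_n)\,\mu\,,
\end{equation}
where $e_n$ is the last coordinate vector.

\smallskip\noindent
\textbf{Step 2: $F$ is integer-valued.} Consider
\[
Z_k:=e^{-2\pi\ii F_k}\Big(1+V_k\big(e^{2\pi\ii U_k}-1\big)\Big)\,.
\]
Using $\partial_nF_k=V_k\partial_nU_k$, we compute
\begin{equation}\label{eq:dZ}
\partial_nZ_k=e^{-2\pi\ii F_k}\big(e^{2\pi\ii U_k}-1\big)\Big(\partial_nV_k+2\pi\ii\,V_k(1-V_k)\,\partial_nU_k\Big)\,.
\end{equation}
For $t\in[0,1]$ we have $|e^{2\pi\ii t}-1|\le\min\{2,4\pi t(1-t)\}$. Thus $|\partial_nZ_k|$ is at most $4\pi$ times the integrand in \eqref{eq:c}. As $V_k$ has compact support, $Z_k=1$ when $x_n$ is sufficiently negative, and so
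\[
\int_{\Omega_R}|Z_k-1|\dd x\le2R\int|\partial_nZ_k|\dd x\to0\,.
\]
On the other hand, $e^{2\pi\ii U_k}\to e^{2\pi\ii\chi_E}=1$, so $Z_k\to e^{-2\pi\ii F}$ almost everywhere. Hence $F\in\Z$ almost everywhere.

\smallskip\noindent
\textbf{Step 3: Conclusion.} Comparing \eqref{eq:DnF} with Theorem \ref{thm:trace} for $\Gamma=J_u$, we obtain $w=F^+-F^-\in\Z$ at $\mu$-almost every point where $\nu_u\cdot e_n\ne0$. The same argument applies to each coordinate direction, and at every point some component of $\nu_u$ is nonzero.
\end{proof}

\begin{proposition}[Compactness]\label{prop:comp}
There are a subsequence and a Borel function $v\colon J_u\to\{-1,1\}$ such that the following hold for any measures $\rho_k$ with $\lambda^0_k\le\rho_k\le\mu_k$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $V_k\nabla U_k\,\Ln\wsto\chi_{\{v=1\}}D\chi_E$.
\item If $\rho_k(\R^n)\to\sigma\mu(\R^n)$, then $(\rho_k,v_k)\to(\sigma\mu,v)$ in $L^q$ for all $q\in[1,p]$.
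\item If $(\rho_k,v_k)\to(\sigma\mu,\tilde v)$ in $L^q$ for some $q\ge1$ and some $\tilde v\colon J_u\to\{-1,1\}$, then $\rho_k(\R^n)\to\sigma\mu(\R^n)$ and $\tilde v=v$ $\mu$-almost everywhere.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: The limit phase.} Since $U_k\to\chi_E$ strictly, $\nabla U_k\Ln\wsto\nu_u\mu$ and $|\nabla U_k|\Ln\wsto\mu$. As $0\le V_k\le1$, along a subsequence
\[
V_k|\nabla U_k|\Ln\wsto w\,\mu\,,\qquad V_k\nabla U_k\,\Ln\wsto b\,\mu\,,\qquad|b|\le w\le1\,.
\]
The same reasoning for $1-V_k$ gives $|\nu_u-b|\le1-w$. Hence $1=|\nu_u|\le|b|+|\nu_u-b|\le1$, and equality forces $b=w\nu_u$. By Lemma \ref{lem:int}, $w\in\{0,1\}$ $\mu$-almost everywhere. This proves (i) with $v:=2w-1$.

\smallskip\noindent
\textbf{Step 2: Proof of (ii).} Since $\rho_k\le\mu_k$, the energy bound gives
\begin{equation}\label{eq:pot}
\int W(v_k)\dd\rho_k\le\eps_k\Lambda\,.
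\end{equation}
The mass of the nonnegative measure $\rho_k-\lambda^0_k$ tends to $0$. By \eqref{eq:a} and Step 1, it follows that $\rho_k\wsto\sigma\mu$ and $\psi(v_k)\rho_k\wsto\sigma w\mu$.

Let $\varphi\in C^0_c(\R^n\times\R)$. The function
\[
r(x,t):=\varphi(x,t)-\psi(t)\varphi(x,1)-(1-\psi(t))\varphi(x,-1)
\]
is bounded and uniformly continuous, and it vanishes for $t=\pm1$. So for each $\delta>0$ we have $|r(x,t)|\le\delta+C_\delta W(t)$, and \eqref{eq:pot} yields $\int r(x,v_k)\dd\rho_k\to0$. Therefore
\[
\int\varphi(x,v_k)\dd\rho_k\to\sigma\int\big(w\,\varphi(x,1)+(1-w)\varphi(x,-1)\big)\dd\mu=\sigma\int\varphi(x,v)\dd\mu\,,
\]
which is \eqref{eq:mfp1}.

For $q\le p$ and $j\ge2$, \eqref{eq:W} gives $|v_k|^q\le2^q\chi_{\{|x|\ge j\}}+CW(v_k)$ on $A_{k,j}$. By \eqref{eq:pot}, and since $\rho_k\wsto\sigma\mu$ with convergence of the masses,
\[
\limsup_{k\to\infty}\int_{A_{k,j}}|v_k|^q\dd\rho_k\le2^q\sigma\mu(\{|x|\ge j\})\,.
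\]
The right-hand side tends to $0$ as $j\to\infty$. For each fixed $k$, the integral on the left decreases to $0$ as $j\to\infty$. Together these facts give \eqref{eq:mfp2}.

\smallskip\noindent
\textbf{Step 3: Proof of (iii).} We test \eqref{eq:mfp1} with a function $0\le\varphi\le1$ equal to $1$ on $\{|x|\le j,\ |t|\le j\}$. On $A_{k,j}$ we use $1\le C(|v_k|^q+W(v_k))$ and \eqref{eq:pot}. This gives
\[
\limsup_{k\to\infty}\rho_k(\R^n)\le\sigma\mu(\R^n)+C\sup_k\int_{A_{k,j}}|v_k|^q\dd\rho_k\,.
\]
Letting $j\to\infty$ and recalling $\rho_k\ge\lambda^0_k$, we get $\rho_k(\R^n)\to\sigma\mu(\R^n)$. By (ii), \eqref{eq:mfp1} then holds with both limits $v$ and $\tilde v$, so they agree $\mu$-almost everywhere.
\end{proof}

\begin{proposition}[Lower bound]\label{prop:lower}
Along the subsequence of Proposition \ref{prop:comp},
\[
\sigma^2\mathbf M(\partial S_v)\le\liminf_{k\to\infty}I_k\,.
\]
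\end{proposition}

\begin{proof}
Let $\omega$ be a smooth, compactly supported $(n-2)$-form with $|\omega|\le1$. By Proposition \ref{prop:comp}(i) and an integration by parts,
\[
|\langle\partial S_v,\omega\rangle|=\lim_{k\to\infty}\Big|\int V_k\,\mathrm dU_k\wedge\mathrm d\omega\Big|=\lim_{k\to\infty}\Big|\int\mathrm dV_k\wedge\mathrm dU_k\wedge\omega\Big|\le\liminf_{k\to\infty}\int|\nabla U_k||\nabla V_k|\dd x\,.
\]
The claim follows from \eqref{eq:b}.
\end{proof}

\section{Application to the two-phase Willmore functional}\label{sec:Willmore}

Let $n=3$ and $W(t)=(1-t^2)^2$. Let $a\colon\R\to\R$ be continuous and bounded above and below by positive constants. Define
\[
J_\eps(u,v):=\int\frac{a(v)}\eps\Big(\frac{W'(u)}\eps-\eps\Delta u\Big)^2\dd x
\]
for $u\in W^{2,2}_\loc(\R^3)$, and $J_\eps:=+\infty$ otherwise. The membrane $J_u$ has generalized mean curvature $H\in L^2_\mu(\R^3;\R^3)$ if
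\[
\ell(X):=\int(\mathrm{Id}-\nu_u\otimes\nu_u):\nabla X\dd\mu=-\int H\cdot X\dd\mu\qquad\text{for all }X\in C^1_c(\R^3;\R^3)\,.
\]
In that case we set $J(u,v):=\sigma\int a(v)|H|^2\dd\mu$, and otherwise $J(u,v):=+\infty$.

\begin{theorem}[Compactness and lower bound for $I_\eps+J_\eps$]\label{thm:Willmore}
Let $u_\eps\to u=2\chi_E-1$ strictly.
\begin{enumerate}[label=$(\arabic*)$]
\item Compactness. If $\sup I_\eps(u_\eps,v_\eps)<\infty$ and $M_\eps(u_\eps)\to\sigma\Ha^2(J_u)$, then there are $v\in BV(S;\{-1,1\})$ and a subsequence such that, for all $q\in[1,4]$,
\begin{equation}\label{eq:convmu}
(\mu_\eps,v_\eps)\to(\sigma\Ha^2\res J_u,v)\quad\text{in }L^q\,.
\end{equation}
\item Lower bound. If \eqref{eq:convmu} holds for some $v\in BV(S;\{-1,1\})$ and some $q\ge1$, then
\[
\liminf_{\eps\to0}\,(I_\eps+J_\eps)(u_\eps,v_\eps)\ge\sigma^2\Ha^1(J_v)+J(u,v)\,.
\]
\end{enumerate}
\end{theorem}

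Part (2) is the lower bound of \cite[Theorem 4.1]{LMO24}. In the compactness part of that theorem, the convergence of $u_\eps$ and of $M_\eps(u_\eps)$ is deduced from a smallness condition on $J_\eps$, using \cite{RS06} and the Li--Yau inequality. That step concerns $u_\eps$ alone. We do not reprove it, and take its conclusion as the hypothesis of (1).

\begin{proof}
Part (1) follows from Propositions \ref{prop:comp} and \ref{prop:lower} with $\rho_k=\mu_k$.

For (2), we may pass to a sequence that realizes the lower limit and along which $I_\eps$ and $J_\eps$ have finite limits $I^*$ and $J^*$. The same two propositions give $I^*\ge\sigma^2\Ha^1(J_v)$ and $\mu_k(\R^3)\to\sigma\mu(\R^3)$. To show $J^*\ge J(u,v)$ we follow Luckhaus and Modica \cite{LM89}. By \eqref{eq:measures} and Lemma \ref{lem:smooth},
\[
\int\Big(\sqrt{\eps_k/2}\,|\nabla u_k|-\sqrt{W(u_k)/\eps_k}\Big)^2\dd x\le\mu_k(\R^3)-\lambda^0_k(\R^3)\to0\,.
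\]
Hence $e_k(u_k)$, $\eps_k|\nabla u_k|^2$ and $\sigma|\nabla\psi(u_k)|$ differ by $o(1)$ in $L^1(\R^3)$. Reshetnyak's theorem \cite[Theorem 2.39]{AFP00} states that $\int g(x,Df/|Df|)\dd|Df|$ is continuous under strict convergence of $f$ when $g$ is bounded and continuous. We apply it to $\psi(u_k)\to\chi_E$. With $G_k:=W'(u_k)/\eps_k-\eps_k\Delta u_k$, integration by parts then gives
\[
-\int G_k\,X\cdot\nabla u_k\dd x=\int\big(e_k(u_k)\,\mathrm{Id}-\eps_k\nabla u_k\otimes\nabla u_k\big):\nabla X\dd x\to\sigma\ell(X)\,.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:convmu} and \eqref{eq:pot},
\[
\sigma^2\ell(X)^2\le J^*\lim_{k\to\infty}\int\frac{|X|^2}{a(v_k)}\,\eps_k|\nabla u_k|^2\dd x=J^*\sigma\int\frac{|X|^2}{a(v)}\dd\mu\,.
\]
By the Riesz representation theorem, $H$ exists and $\sigma\int a(v)|H|^2\dd\mu\le J^*$.
\end{proof}

\appendix
\section{Concentration outside the wells}\label{app}

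We show that the hypotheses of Theorem \ref{thm:main}(1) do not imply \eqref{eq:conv}, even if $M_\eps(u_\eps)$ is bounded. Let $n=3$ and $W(t)=(1-t^2)^2$, and for $0<\eps<1$ set
\[
u_\eps(x):=-1-\eps^{-2}\max\{1-\eps^{-3}|x|,0\}\,,\qquad v_\eps:=1\,.
\]
On $B_{\eps^3}(0)$ we have $|\nabla u_\eps|=\eps^{-5}$ and $W(u_\eps)\le C\eps^{-8}$, and both vanish outside this ball. Hence $\int|\nabla u_\eps|\dd x=\frac{4\pi}3\eps^4$, so $u_\eps\to-1$ strictly and $J_u=\emptyset$. Moreover, $M_\eps(u_\eps)\le C$ and $I_\eps(u_\eps,v_\eps)=0$. However, $\sqrt{2W(t)}\ge\sqrt2\,(t+1)^2$ for $t\le-1$, and so
\[
\int_{B_{\eps^3}(0)}|\nabla(\phi\circ u_\eps)|\dd x\ge\sqrt2\int_{B_1(0)}(1-|y|)^2\dd y>0\,.
\]
Testing with $\varphi\ge0$ such that $\varphi(0,1)=1$, we see that \eqref{eq:conv} fails along every subsequence. The same spike can be added to an approximation of a nonempty membrane, in any ball where that approximation equals $-1$.

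\begin{thebibliography}{LMO24}

\bibitem[ABO03]{ABO03} {\sc G.~Alberti, S.~Baldo, and G.~Orlandi}, Functions with prescribed singularities, {\em J. Eur. Math. Soc.} {\bf 5} (2003), 275--311.

\bibitem[AFP00]{AFP00} {\sc L.~Ambrosio, N.~Fusco, and D.~Pallara}, {\em Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem[ADS96]{ADS96} {\sc G.~Anzellotti, S.~Delladio, and G.~Scianna}, BV functions over rectifiable currents, {\em Ann. Mat. Pura Appl. (4)} {\bf 170} (1996), 257--296.

\bibitem[BLS20]{BLS20} {\sc K.~Brazda, L.~Lussardi, and U.~Stefanelli}, Existence of varifold minimizers for the multiphase Canham--Helfrich functional, {\em Calc. Var. Partial Differential Equations} {\bf 59} (2020), no.~93.

\bibitem[CMV13]{CMV13} {\sc R.~Choksi, M.~Morandotti, and M.~Veneroni}, Global minimizers for axisymmetric multiphase membranes, {\em ESAIM Control Optim. Calc. Var.} {\bf 19} (2013), 1014--1029.

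\bibitem[DN26]{DN26} {\sc G.~Del Nin}, Boundary rectifiability and compactness of integral currents via $BV$ functions, arXiv:2606.11185 (2026).

\bibitem[Hel15]{Hel15} {\sc M.~Helmers}, Convergence of an approximation for rotationally symmetric two-phase lipid bilayer membranes, {\em Q. J. Math.} {\bf 66} (2015), 143--170.

\bibitem[Hut86]{Hut86} {\sc J.~E.~Hutchinson}, Second fundamental form for varifolds and the existence of surfaces minimising curvature, {\em Indiana Univ. Math. J.} {\bf 35} (1986), 45--71.

\bibitem[JL96]{JL96} {\sc F.~J\"ulicher and R.~Lipowsky}, Shape transformations of vesicles with intramembrane domains, {\em Phys. Rev. E} {\bf 53} (1996), 2670--2683.

\bibitem[LMO24]{LMO24} {\sc B.~Lledos, R.~Marziani, and H.~Olbermann}, Interacting phase fields yielding phase separation on surfaces, {\em SIAM J. Math. Anal.}; arXiv:2406.15300 (2024). Statements and numbering refer to the arXiv version.

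\bibitem[LM89]{LM89} {\sc S.~Luckhaus and L.~Modica}, The Gibbs--Thompson relation within the gradient theory of phase transitions, {\em Arch. Rational Mech. Anal.} {\bf 107} (1989), 71--83.

\bibitem[Mod87]{Mod87} {\sc L.~Modica}, The gradient theory of phase transitions and the minimal interface criterion, {\em Arch. Rational Mech. Anal.} {\bf 98} (1987), 123--142.

\bibitem[MM77]{MM77} {\sc L.~Modica and S.~Mortola}, Un esempio di $\Gamma$-convergenza, {\em Boll. Un. Mat. Ital. B (5)} {\bf 14} (1977), 285--299.

\bibitem[Mos01]{Mos01} {\sc R.~Moser}, A generalization of Rellich's theorem and regularity of varifolds minimizing curvature, Preprint 72, MPI MiS Leipzig (2001).

\bibitem[OR23]{OR23} {\sc H.~Olbermann and M.~R\"oger}, Phase separation on varying surfaces and convergence of diffuse interface approximations, {\em Calc. Var. Partial Differential Equations} {\bf 62} (2023); arXiv:2307.01865.

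\bibitem[RS06]{RS06} {\sc M.~R\"oger and R.~Sch\"atzle}, On a modified conjecture of De Giorgi, {\em Math. Z.} {\bf 254} (2006), 675--714.

\bibitem[Sim83]{Sim83} {\sc L.~Simon}, {\em Lectures on geometric measure theory}, Proc. Centre Math. Anal. {\bf 3}, Australian National University, Canberra, 1983.

\end{thebibliography}

\end{document}
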